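\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ff}{\mathcal{F}^{\rm free}}
\newcommand{\Fi}{\mathcal{F}^{\infty}}
\newcommand{\ep}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{Global $U(1)$ monopoles at the Wilson-Fisher fixed point\\ with a finite number of bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaling dimensions of background monopoles at the Wilson-Fisher fixed point of $N$ complex bosons are known up to corrections of order $1/N$. We determine the sum of all these corrections through order $\ep^2$ in $d=4-\ep$, for every $N$ and every monopole charge. The answer is expressed through the known large $N$ coefficients, the thermal exponent and the current central charge. Extrapolated to the three-dimensional $XY$ model, it removes most of the disagreement between the $1/N$ expansion and Monte Carlo data. We also prove that in $d=3$ the leading large $N$ dimensions are strictly convex in the charge.
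\end{abstract}

\section{Introduction}
\label{sec:intro}

Murthy and Sachdev \cite{MS} first computed the scaling dimension of a monopole at a $2+1$-dimensional critical point, in the large $N$ limit of the $\mathbb{CP}^{N-1}$ model. Such dimensions were later identified with ground state energies on a two-sphere threaded by magnetic flux \cite{BKW,MHSF}. The flux need not belong to a dynamical gauge field. Any conformal field theory (CFT) with a global $U(1)$ symmetry can be placed on $S^2\times\R$ with a uniform background flux $2\pi q$, and its ground state energy defines the dimension $\Delta_q$ of a background monopole \cite{KW,Sachdev}.

Pufu and Sachdev \cite{PS} studied these monopoles at the $O(2N)$ Wilson-Fisher fixed point, with all $N$ complex bosons carrying unit charge. They obtained
\begin{equation}\label{PS}
 \Delta_q=N\Fi_q+\delta\F_q+O(1/N)
\end{equation}
and evaluated both coefficients for $q\le5$. Boyack, Delacr\'etaz, Dupuis and Witczak-Krempa \cite{BDDW} extended the same two orders to higher precision and larger $q$. They also developed an effective theory at large $q$ (see also \cite{HPSS}), and conjectured that $\Delta_q$ is superadditive in $q$. To our knowledge, no term beyond those in \eqref{PS} has been calculated. The missing terms matter for the $XY$ model, $N=1$. There \eqref{PS} gives $\Delta_1=0.067$, whereas Karthik's Monte Carlo study \cite{Karthik} gives $0.107(4)$ or $0.13(2)$, depending on the fit. The discrepancies at $q=2$ and $3$ are similar.

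Here we calculate the missing terms in $d=4-\ep$ dimensions. We use the continuation that Chester, Mezei, Pufu and Yaakov \cite{CMPY} introduced for fermionic QED, building on \cite{Kapustin}. It replaces $\Delta_q$ by a free energy density $\F_q$ on $S^2\times\HH^{d-2}$, which equals $\Delta_q$ at $d=3$. The coefficients $\Fi_q$ and $\delta\F_q$ are defined in any $d$ by expanding $\F_q$ as in \eqref{PS}, and $\Ff_q$ denotes the value for one free complex boson.

We find that the dependence of $\F_q$ on $N$ is governed by two quantities that have nothing to do with monopoles:
\begin{equation}\label{cy}
 c\equiv\frac{C_J}{C_J^{\rm free}}=1-\frac{c_1}{N}+O(N^{-2})\,,\qquad
 y\equiv\frac{\Delta_S-(d-2)}{4-d}=1-\frac{y_1}{N}+O(N^{-2})\,.
\end{equation}
Here $C_J$ is the coefficient of the current two-point function, and $\Delta_S=d-1/\nu$ is the dimension of $|\vec\phi|^2$. Our main result is
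\begin{equation}\label{main}
 \F_q=N c\,\Bigl[(1-y)\,\Ff_q+y\,\Fi_q+y(1-y)\,{\cal C}_q+{\cal E}_q\Bigr]\,,
\end{equation}
where
\begin{equation}\label{Cq}
 {\cal C}_q=\Fi_q-\Ff_q+\frac{\delta\F_q+c_1\Fi_q}{y_1}
\end{equation}
is independent of $N$. The remainder ${\cal E}_q$ has three properties:
\begin{equation}\label{props}
 {\cal E}_q=O(\ep^3)\ \text{ at every } N\ge-1\,,\qquad
 {\cal E}_q=O(N^{-2})\,,\qquad {\cal E}_q\big|_{N=-1}=0\,.
\end{equation}
The last two hold to all orders in $\ep$. With ${\cal E}_q$ dropped, \eqref{main} has no adjustable parameter and reproduces both terms of \eqref{PS}. Since $\F_q$ starts at order $1/\ep$, it also reproduces the first four orders of the $\ep$ expansion at any $N$. We will see that the error in \eqref{PS} is of order $\ep/N$, so \eqref{main} reduces the error from $\ep/N$ to $\ep^3/N$.

All the ingredients of \eqref{main} are known in $d=3$. For the $XY$ model they give
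\begin{equation}
 \Delta_1\approx0.102\,,\qquad \Delta_2\approx0.246\,,\qquad \Delta_3\approx0.426\,.
\end{equation}
Eqs.~\eqref{main}--\eqref{props} are derived order by order in renormalized perturbation theory. These three numbers are extrapolations to $\ep=1$, and carry no rigorous error bound.

Section~\ref{sec:method} defines the continuation in $d$ and lists the published results that we use. Section~\ref{sec:free} treats the free and $N=\infty$ theories. In Section~\ref{sec:finite} we derive \eqref{main} and evaluate it in $d=3$, and Section~\ref{sec:disc} contains a discussion. The appendices prove the conjecture of \cite{BDDW} directly in $d=3$, for all charges, in the free theory and at leading order in large $N$.

\section{Method}
\label{sec:method}

In $d$ dimensions the monopole is a flat defect of codimension three. A Weyl transformation maps the space around it to $S^2\times\HH^{d-2}$, with both radii equal to one. On this space we take the bare action
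\begin{equation}\label{action}
 {\cal S}=\int d^dr\sqrt{\det g_{\mu\nu}}\left[\sum_{a=1}^N\bigl|(\partial_\mu-i\alpha_\mu)\phi_a\bigr|^2+\xi{\cal R}\,|\vec\phi|^2+u_0\bigl(|\vec\phi|^2\bigr)^2\right],
\end{equation}
where
\begin{equation}
 \xi=\frac{d-2}{4(d-1)}\,,\qquad {\cal R}=2-(d-2)(d-3)=\ep(3-\ep)\,.
\end{equation}
The background field strength is $f=d\alpha=\frac q2\sin\theta\,d\theta\wedge d\varphi$, with $q\ge0$. We use dimensional regularization, in which the critical theory has no bare mass and the fixed point is reached as $u_0\to\infty$. The observable is
\begin{equation}
 \F_q=-\frac{\log(Z_q/Z_0)}{{\rm Vol}(\HH^{d-2})}\,.
\end{equation}
Because $\HH^1=\R$, it reduces to $\Delta_q$ in $d=3$. No bare $f^2$ term is included in \eqref{action}, since for $\ep>0$ its coefficient would introduce a scale.

We need the following standard facts about the $O(2N)$ model, reviewed in \cite{Henriksson}. In minimal subtraction at unit renormalization scale, the renormalized coupling $g$, its fixed point value, and the anomalous dimension $\gamma=\Delta_S-(d-2)=\ep y$ obey
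\begin{gather}
 u_0=4\pi^2g\left[1+\frac{(N+4)g}{\ep}+O(g^2)\right],\qquad g_*=\frac{\ep}{N+4}+O(\ep^2)\,,\label{RG}\\
 \gamma=(N+1)g_*-\frac54(N+1)g_*^2+O(g_*^3)\,.\label{gamma}
\end{gather}
The central charge is \cite{Petkou,Henriksson}
\begin{equation}\label{CJ}
 c=1-\frac{3(N+1)}{8(N+4)^2}\,\ep^2+O(\ep^3)\,.
\end{equation}
Thus $y=(N+1)/(N+4)+O(\ep)$, $y_1=3+O(\ep)$ and $c_1=\frac38\ep^2+O(\ep^3)$. In $d=3$ the $1/N$ expansion gives
\begin{equation}\label{3ddata}
 c_1=\frac{32}{9\pi^2}\,,\qquad y_1=\frac{16}{3\pi^2}\,.
\end{equation}

Interactions correct the Weyl-invariant value of $\xi$. No counterterm for $\xi$ is needed through order $g^2$ \cite{BC,Hathrell}, so its shift at the fixed point is at most of order $g_*^3/\gamma\sim\ep^2$. On our background ${\cal R}$ is itself $O(\ep)$. The shift therefore cannot affect $\F_q$ before order $\ep^3$, and we count it among the higher-order terms.

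We will also use the response to a weak background field in flat space,
\begin{equation}
 -\log\frac{Z[\alpha]}{Z[0]}=\frac N4\int\frac{d^dp}{(2\pi)^d}\,\Pi(p)\,f_{\mu\nu}(p)f^{\mu\nu}(-p)+O(\alpha^4)\,,
\end{equation}
and we write $\Pi$ for its value at $|p|=1$. For free bosons,
\begin{equation}\label{Pifree}
 \Pi^{\rm free}=\frac{\Gamma(\ep/2)}{(4\pi)^{d/2}}\int_0^1dx\,\frac{(1-2x)^2}{[x(1-x)]^{\ep/2}}=\frac{1}{24\pi^2\ep}+O(1)\,.
\end{equation}
In a CFT the current correlator is fixed up to the factor $C_J$, and for $0<\ep\le1$ scale invariance forbids a contact term in $\Pi(p)\propto|p|^{-\ep}$. At the fixed point we therefore have, exactly,
\begin{equation}\label{Pistar}
 \Pi=c\,\Pi^{\rm free}\,.
\end{equation}

\section{Free and $N=\infty$ theories}
\label{sec:free}

The covariant Laplacian on $S^2$ has eigenvalues $\ell(\ell+1)-q^2/4$, with $\ell=q/2+n$ and $n\ge0$ \cite{WY}. The Laplacian on $\HH^{d-2}$ has eigenvalues $\lambda^2+(d-3)^2/4$, with $\lambda\ge0$. Since $\xi{\cal R}+(d-3)^2/4=1/4$, the quadratic part of \eqref{action} has spectrum
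\begin{equation}
 \lambda^2+\left(n+\tfrac12\right)\left(n+\tfrac12+q\right),
\end{equation}
with degeneracy $2n+1+q$ on the sphere. The corresponding heat kernels are
\begin{align}
 K_q(t)&=\sum_{n=0}^\infty(2n+1+q)\,e^{-t(n+\frac12)(n+\frac12+q)}\,,\\
 H(t)&=\frac{2}{(4\pi)^{\frac d2-1}\Gamma(\frac d2-1)}\int_0^\infty d\lambda\left|\frac{\Gamma(i\lambda+\frac{d-3}{2})}{\Gamma(i\lambda)}\right|^2e^{-t\lambda^2}\,,
\end{align}
where we used the Plancherel measure of hyperbolic space \cite{CH}. At $d=4$ this measure is $\lambda\tanh(\pi\lambda)\,d\lambda/2\pi$. A free complex boson then has
\begin{equation}\label{Ffree}
 \Ff_q=\int_0^\infty\frac{dt}{t}\,H(t)\,\bigl[K_0(t)-K_q(t)\bigr]\,.
\end{equation}
At small $t$ we have $H(t)=(4\pi t)^{-1+\ep/2}[1+O(t)]$, and the Euler-Maclaurin formula gives
\begin{equation}\label{Ksmall}
 K_q(t)=\frac1t+\frac1{12}+\left(\frac7{480}-\frac{q^2}{24}\right)t+O(t^2)\,.
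\end{equation}
So \eqref{Ffree} converges for $3\le d<4$, and as $\ep\to0$,
\begin{equation}\label{pole}
 \Ff_q=\frac{q^2}{48\pi\ep}+O(1)\,.
\end{equation}

Let $G_q(r,r')$ be the free propagator and $\rho_q=G_q(r,r)$. At $q=0$ the propagator is the Weyl transform of a pure power, so $\rho_0=0$ in dimensional regularization. Hence
\begin{equation}\label{rho}
 \rho_q=\frac1{4\pi}\int_0^\infty dt\,H(t)\bigl[K_q(t)-K_0(t)\bigr]\equiv-\frac{r_q}{8\pi^2}+O(\ep)\,,
\end{equation}
which is finite at $d=4$ by \eqref{Ksmall}. To evaluate $r_q$, integrate over $t$ and set $x=n+\frac12$. The summand splits into partial fractions,
\begin{equation}
 \frac{2x+q}{x(x+q)+\lambda^2}=\sum_\pm\frac1{x+\frac q2\pm\sqrt{q^2/4-\lambda^2}}\,,
\end{equation}
so the sum over $n$ produces digamma functions:
\begin{equation}\label{rq}
 r_q=\int_0^\infty d\lambda\,\lambda\tanh(\pi\lambda)\sum_\pm\left[\psi\Bigl(\tfrac{1+q}2\pm\sqrt{\tfrac{q^2}4-\lambda^2}\Bigr)-\psi\bigl(\tfrac12\pm i\lambda\bigr)\right].
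\end{equation}
The integrand is real and falls off as $q^2/(24\lambda^3)$.

At $N=\infty$ the interaction is replaced by a constant squared mass $\sigma$, and $\Fi_q$ is the stationary value in $\sigma$ of \eqref{Ffree} with $K_q\to e^{-\sigma t}K_q$. The term linear in $\sigma$ is $4\pi\rho_q\sigma$. The quadratic term is $-\frac12\sigma^2\int dt\,t\,HK_q=-\sigma^2/(4\pi\ep)+O(\ep^0)$, and the higher terms are finite at $\ep=0$. The stationary point is therefore $\sigma=-\ep r_q+O(\ep^2)$, and
\begin{equation}\label{Finf}
 \Fi_q=\Ff_q+\frac{\ep\,r_q^2}{4\pi}+O(\ep^2)\,.
\end{equation}
This will serve as a check on the finite $N$ calculation.

\section{Finite $N$ corrections}
\label{sec:finite}

\subsection{General structure}
\label{sec:structure}

Expanding in $u_0$ through three loops gives
\begin{equation}\label{bare}
 \frac{\F_q}{N}=\Ff_q+4\pi u_0(N+1)\rho_q^2-4\pi u_0^2(N+1)\Bigl[2(N+1)\rho_q^2I_2+I_4\Bigr]+O(u_0^3)\,.
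\end{equation}
Here $I_2=\int_{r'}|G_q(r,r')|^2$ and $I_4=\int_{r'}\bigl(|G_q(r,r')|^4-G_0(r,r')^4\bigr)$, and $4\pi$ is the area of the sphere. There are no infrared divergences at any order. At a large hyperbolic distance $L$ the propagator decays as $\exp[-\frac12(d-3+\sqrt{1+2q})L]$. Every cut through a vacuum graph crosses at least two propagators, while the volume element grows only as $e^{(d-3)L}$. Two further facts hold to all orders.

The first concerns the dependence on $N$: the connected vacuum graphs with $k\ge1$ vertices sum to $N(N+1)$ times a polynomial in $N$ of degree at most $k-1$. Indeed, all flavors have the same propagator, so each Wick contraction is a spacetime integral times $N^h$, where $h$ is the number of index loops. Connectedness implies $1\le h\le k+1$. Now exchange the contractions of $\phi_a$ and $\phi_b$ at the first vertex $(\phi_a^*\phi_a)(\phi_b^*\phi_b)$. This pairs up the Wick contractions without changing the integral. It also either joins two index loops or splits one, so each pair is proportional to $N^h+N^{h+1}$ for some $1\le h\le k$.

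This is the familiar Gaussian behavior of the $O(-2)$ model \cite{BT,Fisher}. What matters for us is that the argument works for an arbitrary propagator. It thus applies in the monopole background, and also to $\Pi$, to the self-energy and to the renormalization of $|\vec\phi|^2$. With no self-energy, $\xi$ is not shifted either. Hence
\begin{equation}\label{minusone}
 \F_q/N=\Ff_q\,,\qquad c=1\,,\qquad y=0\qquad\text{at }N=-1\,.
\end{equation}

The second fact concerns the poles in $\ep$. Renormalizing the coupling removes the subdivergences of the vacuum graphs, but not their overall divergences. These have the form $g^2/\ep$, $g^3/\ep^2$, $g^4/\ep^3$, and so on. At $g=g_*$ infinitely many loop orders therefore contribute at each order in $\ep$, and one cannot simply substitute $g_*$ into \eqref{bare}.

The overall divergences are, however, local and independent of the background. They are integrals of gauge-invariant terms of dimension four. Those built from the curvature alone cancel in $Z_q/Z_0$. By charge conjugation and parity, the only other one is $\frac14f_{\mu\nu}f^{\mu\nu}$. Its coefficient is the overall divergence of $N\Pi$, and its integral over $S^2$ is $\pi q^2/2$. Consequently
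\begin{equation}\label{W}
 W\equiv\frac{\F_q}{N}-\frac{\pi q^2}{2}\,\Pi
\end{equation}
is a power series in $g$ whose coefficients are regular at $\ep=0$. At one loop this can be seen from \eqref{Pifree} and \eqref{pole}. At three loops one can check the terms proportional to $\rho_q^2$. The integral $I_2$ has the pole $1/(8\pi^2\ep)$, and $I_4$ contains $6\rho_q^2$ times the same pole. Together they give the factor $2(N+1)+6=2(N+4)$, and are cancelled by the counterterm in \eqref{RG}.

Combining the two facts, we can write
\begin{equation}\label{Wseries}
 W=w_0+(N+1)\bigl[w_1g+w_2g^2+w_3(N+1)g^2+O(g^3)\bigr]\,,
\end{equation}
where the $w_i$ are independent of $N$ and regular at $\ep=0$. There is no term of order $u_0$ in $\Pi$. That term would come from the square of the flat space tadpole, and the tadpole is already $O(\alpha^2)$. From \eqref{bare}, \eqref{RG} and \eqref{rho} we then read off
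\begin{equation}\label{w01}
 w_0=\Ff_q-\frac{\pi q^2}2\,\Pi^{\rm free}\,,\qquad w_1=16\pi^3\rho_q^2=\frac{r_q^2}{4\pi}+O(\ep)\,.
\end{equation}
In \eqref{Wseries} it is legitimate to set $g=g_*$. Doing so, and using \eqref{Pistar} in \eqref{W}, we obtain
\begin{equation}\label{master}
 \frac{\F_q}N=c\,\Ff_q+(1-c)\,w_0+(N+1)\bigl[w_1g_*+w_2g_*^2+w_3(N+1)g_*^2\bigr]+O(\ep^3)\,.
\end{equation}
The infinite series of poles has been summed into the factor $c$ in the first term.

\subsection{The free energy through order $\ep$}

Substituting \eqref{RG}, \eqref{CJ}, \eqref{pole} and \eqref{w01} into \eqref{master} gives a closed expression for every $N$ and $q$:
\begin{equation}\label{eps}
 \F_q=N\Ff_q+\frac{\ep}{4\pi}\,\frac{N(N+1)}{N+4}\left[r_q^2-\frac{q^2}{32(N+4)}\right]+O(\ep^2)\,.
\end{equation}
The functions $\Ff_q$ and $r_q$ are given by \eqref{Ffree} and \eqref{rq}. The large $N$ limit agrees with \eqref{Finf}, which was derived without the renormalization group. The next term at large $N$ is
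\begin{equation}
 \delta\F_q=-\frac\ep{4\pi}\left[3r_q^2+\frac{q^2}{32}\right]+O(\ep^2)\,,
\end{equation}
which is negative, as are the $d=3$ values in \cite{PS,BDDW}. The terms omitted from \eqref{PS} add up to
\begin{equation}\label{omitted}
 \F_q-N\Fi_q-\delta\F_q=\frac{\ep}{4\pi}\left[\frac{12\,r_q^2}{N+4}+\frac{(7N+16)\,q^2}{32(N+4)^2}\right]+O(\ep^2)\,.
\end{equation}
The bracket is positive for all $N\ge1$ and $q\ge1$. Near four dimensions the truncated $1/N$ series is thus too small, by an amount of order $\ep/N$. The discrepancy with \cite{Karthik} has the same sign.

The calculation extends to a different flux $q_a$ for each boson. The first-order term in $\F$ becomes $4\pi u_0[(\sum_a\rho_{|q_a|})^2+\sum_a\rho_{|q_a|}^2]$. By $O(2N)$ symmetry the overall divergence is proportional to $\sum_aq_a^2$. Therefore
\begin{equation}
 \F_{\{q_a\}}=\sum_a\Ff_{|q_a|}+\frac{\ep}{4\pi(N+4)}\Biggl[\Bigl(\sum_ar_{|q_a|}\Bigr)^2+\sum_ar_{|q_a|}^2-\frac{N+1}{32(N+4)}\sum_aq_a^2\Biggr]+O(\ep^2)\,.
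\end{equation}
We now return to equal fluxes.

\subsection{Order $\ep^2$ and matching to large $N$}

At the next order \eqref{master} involves $w_2$ and $w_3$, which contain the finite parts of the three-loop integrals. We do not have to evaluate them, because the same information is contained in $\Fi_q$ and $\delta\F_q$.

To see this, we trade $N$ and $g_*$ for $y$. Eqs.~\eqref{RG} and \eqref{gamma} give $(N+4)g_*=\ep+O(\ep^2)$ and $(N+1)g_*=\ep y+O(\ep^2)$. Their difference is $3g_*=\ep(1-y)+O(\ep^2)$. Up to $O(\ep^3)$, it follows that
\begin{equation}
\begin{aligned}
 (N+1)g_*^2&=\tfrac13\ep^2y(1-y)\,, &\qquad (N+1)^2g_*^2&=\ep^2y^2\,,\\
 (N+1)g_*&=\ep y+\tfrac5{12}\ep^2y(1-y)\,, & 1-c&=\tfrac18\ep^2y(1-y)\,.
\end{aligned}
\end{equation}
We insert these in \eqref{master} and divide by $c=1+O(\ep^2)$:
\begin{equation}\label{quad}
 \frac{\F_q}{Nc}=\Ff_q+\ep w_1y+\ep^2w_3y^2+\ep^2\left(\frac{w_0}8+\frac{5w_1}{12}+\frac{w_2}3\right)y(1-y)+T\,,\qquad T=O(\ep^3)\,.
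\end{equation}
Apart from $T$, the right-hand side is a quadratic polynomial in $y$ with coefficients that do not depend on $N$.

We take \eqref{quad} as the definition of $T$ to all orders. By \eqref{minusone}, $T$ vanishes at $N=-1$. Moreover, the coefficient of $g^k$ in $W$, $\gamma$ and $c$ is a polynomial in $N$ of degree at most $k$. Each coefficient in the $\ep$ expansion of $g_*$ is a rational function of $N$ that is $O(1/N)$ and has its only pole at $N=-4$. Each coefficient in the $\ep$ expansion of $T$ is therefore rational in $N$ and bounded for $N\ge-1$. We may thus write $T=T_0+T_1/N+O(N^{-2})$, with $T_0$ and $T_1$ both $O(\ep^3)$. Define
\begin{equation}
 {\cal E}_q=T-T_0\,y-\left(T_0+\frac{T_1}{y_1}\right)y(1-y)\,.
\end{equation}
Since $y_1=3+O(\ep)$, this is $O(\ep^3)$. It vanishes at $N=-1$, where $T=y=0$. Its terms of order $N^0$ and $N^{-1}$ cancel by \eqref{cy}. These are the three properties \eqref{props}.

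The difference $T-{\cal E}_q$ is again a quadratic polynomial in $y$ that vanishes at $y=0$. Hence
\begin{equation}
 \F_q=Nc\,\bigl[(1-y)\Ff_q+y\,U+y(1-y)\,V+{\cal E}_q\bigr]
\end{equation}
for some $U$ and $V$ that are independent of $N$. Expanding at large $N$ with \eqref{cy} gives
\begin{equation}
 \F_q=NU-c_1U-y_1\bigl(U-\Ff_q-V\bigr)+O(1/N)\,.
\end{equation}
The $1/N$ expansion is a rearrangement of the same Feynman graphs, so this must agree with \eqref{PS} order by order in $\ep$. We conclude that $U=\Fi_q$ and $V={\cal C}_q$, which establishes \eqref{main}--\eqref{props}.

The coefficient of $y^2$ in \eqref{quad} is $O(\ep^2)$, and so ${\cal C}_q=O(\ep^2)$. Equivalently,
\begin{equation}\label{test}
 \delta\F_q=-c_1\Fi_q-y_1\bigl(\Fi_q-\Ff_q\bigr)+O(\ep^2)\,.
\end{equation}
This relation predicts the fluctuation determinant of \cite{PS} from much simpler quantities. It will let us test the extrapolation to $\ep=1$.

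\subsection{Numerical values in $d=3$}

With \eqref{3ddata}, eq.~\eqref{Cq} becomes
\begin{equation}\label{C3}
 {\cal C}_q=\frac53\,\Fi_q-\Ff_q+\frac{3\pi^2}{16}\,\delta\F_q\,.
\end{equation}
Table~\ref{tab:input} lists the inputs. It also shows that \eqref{test}, evaluated at $\ep=1$ with nothing fitted, reproduces $\delta\F_q$ to between $3\%$ and $5\%$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
$q$ & $\Ff_q$ & $\Fi_q$ & $\delta\F_q$ & $\delta\F_q$ from \eqref{test} & ${\cal C}_q$\\ \hline\hline
1 & 0.0968 & 0.1246 & $-0.0572$ & $-0.0599$ & 0.0051\\
2 & 0.2264 & 0.3111 & $-0.1517$ & $-0.1578$ & 0.0113\\
3 & 0.3843 & 0.5441 & $-0.2724$ & $-0.2823$ & 0.0183\\
4 & 0.5665 & 0.8158 & $-0.4144$ & $-0.4286$ & 0.0263\\
5 & 0.7702 & 1.1214 & $-0.5748$ & $-0.5938$ & 0.0351
\end{tabular}
\caption{Coefficients in $d=3$. The values of $\Fi_q$ and $\delta\F_q$ are from \cite{PS,BDDW}, and $\Ff_q$ is the sum \eqref{Fqz} at $z=-q^2/4$. The last two columns were formed from unrounded inputs.}
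\label{tab:input}
\end{table}

For the $XY$ model the conformal bootstrap gives $\Delta_S=1.51136(22)$ and $c=0.904395(28)$ \cite{O2}, so that $y=0.51136(22)$. Dropping ${\cal E}_q$ in \eqref{main} leads to Table~\ref{tab:XY}. The term proportional to ${\cal C}_q$, which is the last one retained, contributes about $1\%$ of the total.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
$q$ & $1/N$ series \eqref{PS} & eq.~\eqref{main} & eq.~\eqref{variant} & Monte Carlo I & Monte Carlo II\\ \hline\hline
1 & 0.067 & \textbf{0.102} & 0.098 & 0.107(4) & 0.13(2)\\
2 & 0.159 & \textbf{0.246} & 0.237 & 0.252(3) & 0.29(1)\\
3 & 0.272 & \textbf{0.426} & 0.407 & 0.429(5) & 0.47(2)\\
4 & 0.401 & \textbf{0.634} & 0.605 & & \\
5 & 0.547 & \textbf{0.867} & 0.826 & &
\end{tabular}
\caption{Estimates of $\Delta_q$ in the three-dimensional $XY$ model. The last two columns are the two finite-size fits of \cite{Karthik}, which differ by a $1/L$ correction term. No Monte Carlo data enter the other columns.}
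\label{tab:XY}
\end{table}

The properties \eqref{props} do not fix the terms of order $\ep^3$. To gauge their size, we can let $c$ multiply only the free term, as it does in \eqref{master}:
\begin{equation}\label{variant}
 \frac{\F_q}{N}\approx c\,\Ff_q+y\bigl(\Fi_q-\Ff_q\bigr)+y(1-y)\left[{\cal C}_q-\frac{c_1}{y_1}\bigl(\Fi_q-\Ff_q\bigr)\right].
\end{equation}
This has the same formal accuracy as \eqref{main}, and lowers the estimates by $3$--$5\%$. We prefer \eqref{main} because its last coefficient is smaller: the analog of \eqref{test} for \eqref{variant} is off by $13$--$19\%$. The spread between the two formulas indicates the size of the neglected terms, but does not bound them.

The $1/N$ series lies $37\%$ below fit I and $42$--$48\%$ below fit II. Eq.~\eqref{main} lies $1$--$5\%$ below fit I and $9$--$22\%$ below fit II. It is thus much closer to both, for every available $q$. Fit II is the one quoted as the final result in \cite{Karthik}, and it performed better in the free fermion test made there. At $q=2$ it still exceeds our value by about four times its statistical error, although the two fits differ from each other by nearly as much.

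\section{Discussion}
\label{sec:disc}

We have determined the dependence of the background monopole free energy on $N$ through the first four orders of the $\ep$ expansion. Eq.~\eqref{eps} gives the first three in closed form. Eq.~\eqref{main} includes the fourth, contains the two known large $N$ terms, and is exact at $N=-1$. The result indicates that most of the gap between \cite{PS} and \cite{Karthik} comes from perturbative higher orders in $1/N$. At small $\ep$ the coefficients have poles at $N=-4$, so their expansions in $1/N$ converge only for $N>4$.

Because \eqref{main} is linear in its monopole inputs, it can also be applied to the coefficient of $q^{3/2}$ at large $q$. In $d=3$ these coefficients are $0.06089$ for $\Ff_q$, $0.09337$ for $\Fi_q$ and $-0.04984$ for $\delta\F_q$ \cite{dlF,BDDW}. For the $XY$ model we then estimate $\Delta_q\approx0.071\,q^{3/2}$. This corresponds to an energy density of about $0.016\,|B|^{3/2}$ in a uniform magnetic field $B$.

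We have not calculated the exact $1/N$ coefficient in $d=3$. That calculation would give the leading large $N$ behavior of ${\cal E}_q$, and so would test our extrapolation directly. Simulations on larger lattices, able to distinguish the two fits in Table~\ref{tab:XY}, would provide another test.

\appendix

\section{Convexity in the monopole charge}
\label{app:convex}

In this appendix $d=3$. We prove that $\Ff_q$ and $\Fi_q$ are strictly convex functions of real $q\ge0$ that vanish at $q=0$. It follows that
\begin{equation}\label{super}
 \Fi_{p+q}>\Fi_p+\Fi_q\qquad\text{for all }p,q>0\,,
\end{equation}
and likewise for $\Ff$. This is the inequality conjectured in \cite{BDDW}, where it was checked for finitely many charges. Since $\Fi_q$ also gives the monopole operator dimensions of the $\mathbb{CP}^{N-1}$ model at leading order in large $N$, \eqref{super} verifies the charge convexity conjecture of \cite{AB} for all those operators at that order.

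Set $X_n=n+(q+1)/2$ and $E_n=\sqrt{X_n^2+z}$, with $z>-X_0^2$. The variable $z$ is called $a_q^2$ in \cite{MHSF,PS}, and the regularized energy given there can be written as
\begin{equation}\label{Fqz}
 F(q,z)=\frac{q(1-q^2)}{12}-\frac{qz}2-\sum_{n=0}^\infty(X_n-E_n)^2\,.
\end{equation}
We have $\Ff_q=F(q,-q^2/4)$, while $\Fi_q$ is the value of $F$ at the solution of $\partial_zF=0$. The series and its derivatives converge locally uniformly. With subscripts on $F$ denoting partial derivatives,
\begin{equation}\label{derivs}
\begin{aligned}
 F_z&=-\frac q2+\sum_n\Bigl(\frac{X_n}{E_n}-1\Bigr), &\qquad F_{zz}&=-\frac12\sum_n\frac{X_n}{E_n^3}\,,\\
 F_{qz}&=-\frac12+\frac z2\sum_n\frac1{E_n^3}\,, & F_{qq}&=F_z-zF_{zz}\,.
\end{aligned}
\end{equation}
For $q>0$, $F_z$ decreases strictly in $z$, from $+\infty$ at $z=-X_0^2$ to $-q/2$ at $z=0$. The saddle point is therefore unique, negative and smooth in $q$. It tends to zero as $q\to0$, so both energies vanish in that limit.

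In either theory write $z=-\kappa^2$ with $\kappa>0$, and let $m=X_0-\kappa>0$. Define
\begin{equation}
 A(x)=\frac{x+\kappa}{\sqrt{x(x+2\kappa)}}-1\,,\qquad B(x)=\frac{\kappa}{x^{1/2}(x+2\kappa)^{3/2}}\,,\qquad Q=2\kappa B-A\,.
\end{equation}
Their integrals over $(0,\infty)$ are $\kappa$, $1$ and $\kappa$, respectively. With the notation $[h]=\sum_{n\ge0}h(n+m)$, eq.~\eqref{derivs} gives
\begin{equation}\label{AB}
 F_z=[A]-\left(\kappa+m-\tfrac12\right),\qquad \kappa F_{zz}-F_{qz}=\tfrac12\bigl(1-[B]\bigr)\,.
\end{equation}

We first bound $[Q]$. We have $Q(0^+)=1$ and $Q(\infty)=0$, and
\begin{equation}
 -Q'(x)=3\kappa^2\,x^{-1/2}(x+2\kappa)^{-5/2}
\end{equation}
is completely monotone. By Bernstein's theorem, $Q(x)=\int e^{-xu}\,dP(u)$ for a probability measure $P$ on $(0,\infty)$. Integrating over $x$ shows that $\int dP(u)/u=\kappa$. The inequality \eqref{elem} below then implies
\begin{equation}\label{Qbound}
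 [Q]=\int\frac{e^{-mu}}{1-e^{-u}}\,dP(u)<\kappa+\tfrac12-m\qquad\text{for }\tfrac14\le m\le\tfrac12\,.
\end{equation}

In the free theory $\kappa=q/2$ and $m=1/2$. The chain rule, together with \eqref{derivs}, \eqref{AB} and \eqref{Qbound}, gives
\begin{equation}
 \frac{d^2\Ff_q}{dq^2}=F_{qq}-2\kappa F_{qz}+\kappa^2F_{zz}-\tfrac12F_z=\tfrac12\bigl(\kappa-[Q]\bigr)>0\,.
\end{equation}

At $N=\infty$ the saddle point equation reads $[A]=\kappa+m-\frac12=X_0-\frac12$, and we must locate $m$. The function $A$ is positive, decreasing and strictly convex, because $A'=-\kappa^2\bigl(x(x+2\kappa)\bigr)^{-3/2}$. If $m\ge\frac12$, the midpoint inequality would give $[A]<\int_{m-1/2}^\infty A\le\kappa$, which contradicts the saddle point equation. So $m<\frac12$. On the other side, the trapezoid inequality gives
\begin{equation}
 X_0-\frac12=[A]>\frac12A(m)+\int_m^\infty A=\frac{X_0}{2E_0}-\frac12+X_0-E_0\,,
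\end{equation}
that is, $2E_0^2>X_0$. Since $E_0^2=m(X_0+\kappa)<2mX_0$, we get $m>\frac14$.

We may therefore use \eqref{Qbound}, which yields $2\kappa[B]=[Q]+[A]<2\kappa$. Both $F_{qz}$ and $F_{zz}$ are negative, so by \eqref{AB} this means $|F_{qz}|>\kappa|F_{zz}|$. At the saddle point $F_{qq}=\kappa^2F_{zz}$, and hence
\begin{equation}
 \frac{d^2\Fi_q}{dq^2}=F_{qq}-\frac{F_{qz}^2}{F_{zz}}=\frac{F_{qz}^2-\kappa^2F_{zz}^2}{|F_{zz}|}>0\,.
\end{equation}

\section{An elementary inequality}

It remains to show that
\begin{equation}\label{elem}
 \frac{e^{-mu}}{1-e^{-u}}<\frac1u+\frac12-m\qquad\text{for }u>0\,,\quad\tfrac14\le m\le\tfrac12\,.
\end{equation}
The left-hand side is convex in $m$ and the right-hand side is linear, so it suffices to check the endpoints. At $m=\frac12$ the claim is $2\sinh(u/2)>u$. At $m=\frac14$, with $u=4v$, the claim is that
\begin{equation}
 (1+v)(e^{4v}-1)-4v\,e^{3v}=\sum_{k\ge2}\bigl[(k+4)\,4^{k-1}-4k\,3^{k-1}\bigr]\frac{v^k}{k!}
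\end{equation}
is positive. The bracket equals $0$, $4$, $80$ and $684$ for $k=2,3,4,5$. It is positive for $k\ge6$, because then $4^{k-1}>4\cdot3^{k-1}$.

\begin{thebibliography}{99}

\bibitem{MS} G.~Murthy and S.~Sachdev, Nucl.\ Phys.\ B {\bf 344} (1990) 557.

\bibitem{BKW} V.~Borokhov, A.~Kapustin and X.~Wu, ``Topological disorder operators in three-dimensional conformal field theory,'' arXiv:hep-th/0206054.

\bibitem{MHSF} M.~A.~Metlitski, M.~Hermele, T.~Senthil and M.~P.~A.~Fisher, ``Monopoles in $CP^{N-1}$ model via the state-operator correspondence,'' arXiv:0809.2816.

\bibitem{KW} A.~Kapustin and B.~Willett, ``Generalized superconformal index for three dimensional field theories,'' arXiv:1106.2484.

\bibitem{Sachdev} S.~Sachdev, ``Compressible quantum phases from conformal field theories in 2+1 dimensions,'' arXiv:1209.1637.

\bibitem{PS} S.~S.~Pufu and S.~Sachdev, ``Monopoles in 2+1-dimensional conformal field theories with global $U(1)$ symmetry,'' JHEP {\bf 09} (2013) 127, arXiv:1303.3006.

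\bibitem{BDDW} R.~Boyack, L.~Delacr\'etaz, \'E.~Dupuis and W.~Witczak-Krempa, ``Conformal field theories in a magnetic field,'' arXiv:2312.12546.

\bibitem{HPSS} C.~P.~Herzog, W.~H.~Pannell, B.~Sahoo and A.~Stergiou, ``Magnetised bounds for conformal field theories,'' arXiv:2505.13592.

\bibitem{Karthik} N.~Karthik, ``Monopole scaling dimension using Monte Carlo,'' arXiv:1808.08970.

\bibitem{CMPY} S.~M.~Chester, M.~Mezei, S.~S.~Pufu and I.~Yaakov, ``Monopole operators from the $4-\epsilon$ expansion,'' arXiv:1511.07108.

\bibitem{Kapustin} A.~Kapustin, ``Wilson-'t Hooft operators in four-dimensional gauge theories and S-duality,'' arXiv:hep-th/0501015.

\bibitem{Henriksson} J.~Henriksson, ``The critical $O(N)$ CFT: Methods and conformal data,'' arXiv:2201.09520.

\bibitem{Petkou} A.~C.~Petkou, Annals Phys.\ {\bf 249} (1996) 180; Phys.\ Lett.\ B {\bf 359} (1995) 101.

\bibitem{BC} L.~S.~Brown and J.~C.~Collins, Annals Phys.\ {\bf 130} (1980) 215.

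\bibitem{Hathrell} S.~J.~Hathrell, Annals Phys.\ {\bf 139} (1982) 136.

\bibitem{WY} T.~T.~Wu and C.~N.~Yang, Nucl.\ Phys.\ B {\bf 107} (1976) 365.

\bibitem{CH} R.~Camporesi and A.~Higuchi, J.\ Math.\ Phys.\ {\bf 35} (1994) 4217.

\bibitem{BT} R.~Balian and G.~Toulouse, Phys.\ Rev.\ Lett.\ {\bf 30} (1973) 544.

\bibitem{Fisher} M.~E.~Fisher, Phys.\ Rev.\ Lett.\ {\bf 30} (1973) 679.

\bibitem{O2} S.~M.~Chester, W.~Landry, J.~Liu, D.~Poland, D.~Simmons-Duffin, N.~Su and A.~Vichi, ``Carving out OPE space and precise $O(2)$ model critical exponents,'' arXiv:1912.03324.

\bibitem{dlF} A.~de la Fuente, ``The large charge expansion at large $N$,'' arXiv:1805.00501.

\bibitem{AB} O.~Aharony and E.~Palti, ``On convexity of charged operators in CFTs and the weak gravity conjecture,'' arXiv:2108.04594.

\end{thebibliography}

\end{document}
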